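# Vanishing viscosity for rate-independent systems without coercive friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vanishing-viscosity theorem of Mielke, Rossi and Savaré requires friction to act in every direction. We extend it to systems with $k$ frictionless variables, for every $C^1$ energy that is of class $C^k$ in those variables. No convexity, no condition on the critical set and no length bound is assumed. The order $k$ is sharp. For analytic energies, also in infinite dimensions, we prove that the length bound assumed in the original theorem holds uniformly over all convex dissipation laws, including those with no friction.

## 1. Known results and what is new

Following [2], Mielke, Rossi and Savaré [1, §3.2] considered a $C^1$ energy $E$ on a finite-dimensional manifold and a friction $R(q,\cdot)$ that is a norm. They proved that reparametrized solutions of
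$$0\in\partial_{\dot q}\big(R+\tfrac\varepsilon2R^2\big)(q,\dot q)+D_qE(t,q)$$
converge, along a subsequence, to a *parametrized solution*. The limit satisfies an exact energy identity, in which viscosity dissipates energy only during jumps. The proof rests on a bound for the length of the trajectories. That bound is available because friction acts in every direction.

The best later results that I know are the following.

* **Nondegenerate friction.** The theorem has been extended to general viscosities, metric spaces and Banach spaces [3, 4, 5].
* **Friction on some variables only.** If a variable $u$ is frictionless, parametrized solutions are obtained in [6] for energies uniformly convex in $u$ and well-prepared data. In [7] they are obtained under the additional bound $\int\|\dot u_\varepsilon\|\,dt\le C$.
* **No friction.** For $\varepsilon\dot u=-\nabla E(t,u)$, transversality is assumed in [8], and isolated critical points in [9]. The strongest results are those of Agostiniani, Rossi and Savaré [10], for $\lambda$-convex energies on Hilbert spaces. If the critical values are negligible, they obtain an energy balance with a defect measure. They prove pointwise compactness if continua of critical points occur at only countably many times. They prove that the defect measure is purely atomic if the critical set in space-time is countably $\mathcal H^1$-rectifiable. A different, time-discrete approximation is treated in [11] under structural assumptions on the critical set.

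This paper proves the following.

1. The theorem of [1] holds with any number $k$ of frictionless variables, with no hypothesis on convexity, length or critical points (Theorem 1). The original theorem is contained in the case $k=0$.
2. For analytic energies the length is bounded independently of the dissipation law (Theorem 2). This gives BV compactness without friction, even if continua of critical points occur at every time.
3. For smooth Fredholm energies on Hilbert spaces, the rectifiability hypothesis of [10] can be dropped (Theorem 4).
4. The regularity in Theorem 1 is optimal, and Theorem 2 fails for $C^\infty$ energies (Theorem 5).

I do not cover the general nonsmooth energies of [7, 10], or friction depending on the frictionless variable, which [6] allows.

## 2. Statements

### 2.1 Degenerate friction

Let $Z$ and $U$ be smooth finite-dimensional manifolds with continuous Finsler norms $|\cdot|$. Either may be a point. Put $k=\dim U$. Let $R:TZ\to[0,\infty)$ be continuous, with $R(z,\cdot)$ convex, positively 1-homogeneous and positive away from $0$. For $E\in C^1([0,T]\times Z\times U)$ and $\varepsilon,\delta>0$, consider absolutely continuous solutions of
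$$0\in\partial\big(R(z,\cdot)+\tfrac\varepsilon2|\cdot|^2\big)(\dot z)+D_zE,\qquad 0\in\partial\big(\tfrac\delta2|\cdot|^2\big)(\dot u)+D_uE. \tag{1}$$
Define the continuous functions
$$P=\partial_tE,\qquad a=|D_uE|_*,\qquad b=\max_{|v|\le1}\big(-D_zE\cdot v-R(z,v)\big)\ge0 .$$
Thus $a=0$ means equilibrium in $u$, and $b=0$ means local stability in $z$. Solutions of (1) satisfy
$$\delta|\dot u|=a,\qquad\varepsilon|\dot z|=b,\qquad \tfrac d{dt}E=P-R(z,\dot z)-b|\dot z|-a|\dot u|. \tag{2}$$

**Definition.** Let $\gamma\in[0,1]$. A Borel map $(t,z,u):[0,1]\to[0,T]\times Z\times U$ is a *parametrized solution* if the following hold, with $a,b,P$ evaluated along it.

* **(P1)** The maps $t$, $z$ and $e=E(t,z,u)$ are absolutely continuous, and $t$ is nondecreasing. The set $G=\{s:a+\gamma b>0\}$ is open in $[0,1]$, and $u$ is locally absolutely continuous on $G$. We set $u'=0$ off $G$.
* **(P2)** Almost everywhere, $(a+b)\,t'=0$ and $\gamma\,b|u'|=(1-\gamma)\,a|z'|$.
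* **(P3)** Almost everywhere, $-D_zE\cdot z'=R(z,z')+b|z'|$ and $-D_uE\cdot u'=a|u'|$.
* **(P4)** Almost everywhere, $e'=Pt'-R(z,z')-b|z'|-a|u'|$.

Where $t'>0$, these give the rate-independent system $D_uE=0$, $\;0\in\partial R(z,z')+D_zE$.

**Theorem 1.** *Assume that $E$ is $C^1$ and that each $E(t,z,\cdot)$ is $C^k$. Let $\varepsilon_n,\delta_n\to0$ with $\gamma_n:=\delta_n/(\varepsilon_n+\delta_n)\to\gamma$. Let $(\mathsf z_n,\mathsf u_n)$ be corresponding solutions of (1) with values in a fixed compact set.*

*Let $t_n:[0,1]\to[0,T]$ be nondecreasing and absolutely continuous. Put $(z_n,u_n)=(\mathsf z_n,\mathsf u_n)\circ t_n$, and let the index $n$ denote evaluation at $(t_n,z_n,u_n)$. Suppose that*
$$m_n=t_n'+R(z_n,z_n')+b_n|z_n'|+a_n|u_n'|$$
*is uniformly integrable. Surjective $t_n$ with this property always exist.*

*Then there are a subsequence and a parametrized solution $(t,z,u)$ such that:*

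1. *$t_n\to t$, $z_n\to z$ and $E_n\to e$ uniformly, and $u_n\to u$ locally uniformly on $G$.*
2. *The graphs of $u_n$ converge in the Hausdorff metric to a compact set $\Gamma$, with $u(s)\in\Gamma_s$. Each fibre $\Gamma_s$ is a point or a continuum of critical points of $E(t(s),z(s),\cdot)$ with value $e(s)$.*
3. *The four terms of $m_n$ converge weakly in $L^1$ to $t'$, $R(z,z')$, $b|z'|$ and $a|u'|$.*
4. *If the $t_n$ are surjective, the viscous dissipation $(\varepsilon_n|\dot{\mathsf z}_n|^2+\delta_n|\dot{\mathsf u}_n|^2)\,dt$ converges weakly to a purely atomic measure on $[0,T]$.*

Confinement to a compact set follows from the usual coercivity and power-control assumptions. In [1] it follows from the assumed length bound. For $k=0$ and $R=|\cdot|$ we have $b=(|D_zE|_*-1)^+$, and Theorem 1 reduces to the theorem of [1].

### 2.2 A length bound independent of the dissipation law

We now use the metric setting of [1, §§3.1, 6]. Let $X$ be a metric space and $K\subset[0,T]\times X$. Let $E,P:K\to\mathbb R$ and $S:K\to[0,\infty]$ be the energy, its time derivative and its slope.

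A *dissipation law* is a convex function $\psi:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. A *$\psi$-flow* is an absolutely continuous curve $q:[0,T]\to X$ with graph in $K$ such that $e(t)=E(t,q(t))$ is absolutely continuous and
$$e'=P-S|q'|,\qquad S\in\partial\psi(|q'|)\qquad\text{a.e.} \tag{3}$$
This is the $\psi$-gradient system of [1], whose convergence theorem concerns $\psi(\nu)=\nu+\varepsilon\nu^2/2$.

"Definable" will mean globally subanalytic. Call the system *tame on $K$* if there are a compact definable set $D\subset\mathbb R\times\mathbb R^N$, a definable $C^1$ function $f$ near $D$, and $C_0\ge1$ with the following property. For each $(t,q)\in K$ with $S=S(t,q)<\infty$ there is $x$ with $(t,x)\in D$ and
$$f(t,x)=E(t,q),\qquad|\nabla_xf(t,x)|\le C_0S,\qquad|\partial_tf(t,x)-P(t,q)|\le C_0S. \tag{4}$$

**Theorem 2.** *Let the system be tame on $K$.*

*(a) There is $L<\infty$ such that, for every dissipation law $\psi$, every $\psi$-flow has length at most $L$.*

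*(b) Assume also, as in [1, §6], that:*

* *$K=[0,T]\times X_0$ is compact, $E$ and $S$ are lower semicontinuous, and $P$ is continuous;*
* *along every Lipschitz curve $(t,q)$ in $K$ with $t'\ge0$ and $\int S|q'|<\infty$, the energy is absolutely continuous with derivative at least $Pt'-S|q'|$.*

*Let $\psi_n(\nu)\to\mu\nu$ for all $\nu$, where $\mu\ge0$ may be zero. Let $q_n$ be $\psi_n$-flows with $q_n(0)\to q_0$ and $E(0,q_n(0))\to E(0,q_0)$.*

*Then a subsequence of $q_n$ converges at every time to a function of bounded variation. The constant-speed parametrizations of its graphs converge uniformly to a Lipschitz curve $(t,q)$ satisfying, a.e.,*
$$\tfrac d{ds}E(t,q)=Pt'-S|q'|,\qquad t'>0\Rightarrow S\le\mu,\qquad|q'|>0\Rightarrow S\ge\mu. \tag{5}$$

**Proposition 3.** *The system is tame on $K$ in each of the following cases.*

*(a) $X$ is an analytic manifold with a continuous Finsler norm, $K$ is compact, and $E$ is analytic near $K$, or merely $C^1$ and locally definable in charts.*

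*(b) $V$ is a Hilbert space, $K\subset[0,T]\times V$, and $E$ is analytic near $[0,T]\times V$ with Fredholm Hessian in $u$ at its critical points. On $K$, the functions $E$ and $P$ are bounded and $S\ge c\|\nabla E\|_V$ with $c>0$. Every sequence in $K$ along which $\nabla E\to0$ has a convergent subsequence.*

**Example.** Let $\Omega\subset\mathbb R^d$ be bounded and open, with $d\le3$. Consider
$$\varepsilon\,\partial_tu=\Delta u+(1-|u|^2)u+\ell(t),\qquad u(t)\in V=H^1_0(\Omega;\mathbb R^j),$$
with $\ell:[0,T]\to L^2$ analytic and initial data bounded in $V$. By the energy estimate, solutions stay in a ball of $V$. The $V$-gradient of the energy is a compact perturbation of the identity, so Proposition 3(b) applies with $X=L^2$. Hence
$$\sup_{\varepsilon>0}\int_0^T\|\partial_tu_\varepsilon\|_{L^2}\,dt<\infty$$
on every such domain, however degenerate the equilibria are.

### 2.3 Hilbert spaces and sharpness

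**Theorem 4.** *Let $V$ be a separable Hilbert space and let $E$ be $C^2$ near $[0,T]\times V$. Suppose that each $E(t,\cdot)$ is $C^k$, where $k\le\infty$, and that its Hessian at every critical point is Fredholm with kernel of dimension at most $k$.*

*Let $e$ have bounded variation and let $u$ be Borel. Suppose that, for all but countably many $t$, the point $u(t)$ is critical for $E(t,\cdot)$ with value $e(t)$. Then the non-atomic part of $de$ equals $\partial_tE(t,u(t))\,dt$.*

For these energies, the defect measure of every Dissipative Viscosity solution in the sense of [10] is therefore purely atomic.

**Theorem 5.** *Consider $\delta_n\dot u_n=-\nabla E(t,u_n)$ in $\mathbb R^k$ on $[0,1]$.*

*(a) For every $k\ge2$ and $\beta\in(0,1)$ there are a time-independent $E\in C^{k-1,\beta}$, numbers $\delta_n\to0$ and uniformly bounded solutions such that every weak limit of $\delta_n|\dot u_n|^2dt$ has a nonzero non-atomic part.*

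*(b) For $k=2$ there are $E\in C^\infty$, numbers $\delta_n\to0$ and uniformly bounded solutions whose lengths tend to infinity and which have no a.e. convergent subsequence.*

Part (b) also shows that the set-valued convergence in Theorem 1 cannot be improved to pointwise convergence.

## 3. A chain rule along critical points

The limit $u$ in Theorem 1 may have no derivative on the critical set. The main tool is therefore a chain rule that needs no regularity of $u$. Its proof uses polynomial approximation, as in Yomdin's proof of Sard's theorem [12]. For maximizers of definable functions, a related formula appears in [13].

We use definable choice and $C^1$ cell decomposition [14]. We also use Kurdyka's theorem [15]: *a bounded definable set is a finite union of sets in each of which any two points $x,y$ are joined by an arc of length at most $C|x-y|$.*

Let $\mathcal P$ be the space of polynomials of degree at most $k$ on $I=[0,1]^k$, with the supremum norm.

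**Lemma 6.** *There are $J$ and $\Lambda$, depending only on $k$, with the following property. For each $M$ there are $\Lambda$-Lipschitz functions $c_1,\dots,c_J:\mathcal P\to\mathbb R$ such that*
$$\min_j|p(v)-c_j(p)|\le\Lambda\sqrt k\,|\nabla p(v)|\qquad(\|p\|\le M,\ v\in I).$$

*Proof.* The set $\{(p,p(v)):\|p\|\le1,\ v\in I,\ \nabla p(v)=0\}$ is semialgebraic. Its fibres over $\mathcal P$ are finite, because a polynomial has finitely many critical values. It is therefore a finite union of graphs of functions $c_j(p)=p(v_j(p))$. Here $v_j$ is a $C^1$ map on a bounded semialgebraic $C^1$ cell, and $\nabla p(v_j(p))=0$.

The differential of $c_j$ along the cell is $\dot p\mapsto\dot p(v_j(p))$, which has norm at most $1$. After subdividing the cells by Kurdyka's theorem, each $c_j$ is Lipschitz. Extend it to $\mathcal P$ with the same constant. Replacing $c_j$ by $M'c_j(\cdot/M')$ gives the claim for $\|p\|\le M'$ and $\nabla p(v)=0$, with $J,\Lambda$ independent of $M'$.

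For general $v$, apply this to $\tilde p(w)=p(w)-\nabla p(v)\cdot(w-v)$. This polynomial has the critical value $p(v)$ at $v$. It satisfies $\|\tilde p-p\|\le\sqrt k|\nabla p(v)|$ and $\|\tilde p\|\le C_kM=:M'$. ∎

**Proposition 7.** *Let $F(y,u)$ be $C^1$ on a product of open subsets of $\mathbb R^l$ and $\mathbb R^k$, with each $F(y,\cdot)$ of class $C^k$. Let $y(s)$ and $e(s)$ be absolutely continuous. Then for a.e. $s$,*
$$e'(s)=D_yF(y(s),u)\cdot y'(s)$$
*for every $u$ such that $D_uF(y(s),u)=0$ and $F(y(s),u)=e(s)$.*

For constant $y$ and $e(s)=s$, this is the Morse–Sard theorem.

*Proof.* The case $k=0$ is elementary, so let $k\ge1$. Put $h_s(u)=F(y(s),u)-e(s)$. Call a differentiability point $s$ of $(y,e)$ *bad* if some $u_s$ satisfies
$$h_s(u_s)=0,\qquad\nabla h_s(u_s)=0,\qquad(\partial_sh_s)(u_s)\ne0.$$
We show that the bad set is null. Fix a bounded linear projection $\Pi:C(I)\to\mathcal P$, and fix $\eta>0$ with $\eta\Lambda\|\Pi\|\le\frac12$.

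*Localization.* Since $F$ is $C^1$, at a bad $s$ the difference quotients of $h$ converge to $\partial_sh_s$ locally uniformly in $u$. So there are a rational $\alpha\ne0$, a closed rational cube $B\ni u_s$ and a rational interval $H\ni s$ such that
$$\sup_B|h_{s'}-h_s-\alpha(s'-s)|\le\eta|\alpha||s'-s|\qquad(s'\in H).$$
It suffices to treat the set $A$ of bad points having one given triple $(\alpha,B,H)$. Dividing $h$ by $\alpha$, we may assume $\alpha=1$. Then $s\mapsto h_s-s$ is $\eta$-Lipschitz from $A$ to $C(B)$.

*Approximation.* Divide $B$ into $n^k$ equal cubes $Q$. Let $h_s^Q$ be $h_s|_Q$ rescaled to $I$. For fixed $s$, Taylor's formula gives
$$\max_Q\|h_s^Q-\Pi h_s^Q\|_{C^1(I)}=o(n^{-k}).$$
Fix $\theta>0$. Let $A_n$ be the set of $s\in A$ for which this error is at most $\theta i^{-k}$ at every subdivision level $i\ge n$. The sets $A_n$ increase to $A$.

*Counting.* The polynomials $p_s^Q=\Pi h_s^Q-s$ are uniformly bounded and $\eta\|\Pi\|$-Lipschitz in $s\in A$. Let $s\in A_n$ and $u_s\in Q$, and let $v\in I$ correspond to $u_s$. Then $|p_s^Q(v)+s|$ and $|\nabla p_s^Q(v)|$ are at most $\theta n^{-k}$. By Lemma 6, for some $j$,
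$$|s+c_j(p_s^Q)|\le C\theta n^{-k},\qquad C=1+\Lambda\sqrt k .$$
The map $s\mapsto c_j(p_s^Q)$ is $\frac12$-Lipschitz on $A$. So two points of $A_n$ with the same pair $(Q,j)$ differ by at most $4C\theta n^{-k}$.

There are $Jn^k$ pairs, so $A_n$ has outer measure at most $4CJ\theta$. Outer measure is continuous along increasing unions, so the same bound holds for $A$. Let $\theta\to0$. ∎

## 4. Proof of Theorem 1

Working with limits of graphs and selections from them follows [10]. Curves that are absolutely continuous only where the slope is positive appear in [5].

**Step 1: compactness.** By (2) and confinement,
$$L_n=\int_0^T\big(1+R(\mathsf z_n,\dot{\mathsf z}_n)+b|\dot{\mathsf z}_n|+a|\dot{\mathsf u}_n|\big)\,dt$$
is bounded. Taking for $t_n$ the inverse of the normalized primitive of this integrand gives a surjective parametrization with $m_n\equiv L_n$.

Now take any parametrizations as in the theorem. From (2),
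$$E_n'=P_nt_n'-R(z_n,z_n')-b_n|z_n'|-a_n|u_n'|,\qquad\gamma_nb_n|u_n'|=(1-\gamma_n)a_n|z_n'|. \tag{6}$$
Also $\int(a_n^2+b_n^2)t_n'\le(\varepsilon_n+\delta_n)\int m_n$, so
$$\int_0^1(a_n+b_n)\,t_n'\,ds\to0. \tag{7}$$

We have $|z_n'|+|E_n'|\le Cm_n$. Along a subsequence, $t_n,z_n,E_n$ converge uniformly to absolutely continuous maps $t,z,e$, and the graphs of $u_n$ converge to a compact set $\Gamma$. Its fibres are nonempty, and $E(t(s),z(s),\cdot)=e(s)$ on $\Gamma_s$.

The fibres are connected. Indeed, two points of $\Gamma_s$ are limits of $u_n(s_n)$ and $u_n(\tilde s_n)$ with $s_n,\tilde s_n\to s$. The arcs of $u_n$ between them subconverge to a continuum in $\Gamma_s$.

By the Dunford–Pettis theorem we may assume that
$$P_nt_n',\quad R(z_n,z_n'),\quad|z_n'|,\quad b_n|z_n'|,\quad a_n|u_n'|$$
converge weakly in $L^1$ to $\bar P,\bar R,\bar\nu,\bar B,\bar A$. Then
$$e'=\bar P-\bar R-\bar B-\bar A. \tag{8}$$
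Lower semicontinuity of length gives $\bar R\ge R(z,z')$ and $\bar\nu\ge|z'|$.

**Step 2: the set $G$.** Let $G$ be the set of $s$ such that $a+\gamma b>0$ at $(t(s),z(s),w)$ for some $w\in\Gamma_s$. Fix such a pair $(s_0,w)$. By (6),
$$(a_n+\gamma_nb_n)|u_n'|\le Cm_n.$$
So there are $r,C'>0$ and an interval $H$ around $s_0$ such that, for large $n$, we have $|u_n'|\le C'm_n$ at a.e. $s\in H$ with $u_n(s)\in B_r(w)$.

Shrink $H$ so that $C'\int_Hm_n<r/2$ for all $n$. Since $u_n(s_n)\to w$ for some $s_n\to s_0$, the curve $u_n|_H$ cannot leave $B_r(w)$ when $n$ is large. Hence $|u_n'|\le C'm_n$ on all of $H$.

It follows that $G$ is open and that $\Gamma_s$ is a single point $u(s)$ for $s\in G$. On $G$, the map $u$ is locally absolutely continuous, $u_n\to u$ locally uniformly, and $\bar A\ge a|u'|$. For $s\notin G$, every point of $\Gamma_s$ is critical.

**Step 3: selection.** For $s\notin G$, choose $u(s)\in\Gamma_s$ to minimize $b$ and, among the minimizers, to maximize $P$. Breaking further ties lexicographically in a Euclidean embedding of $U$ makes $u$ Borel. This gives (P1) and assertions 1 and 2.

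For a continuous function $\phi$ put $\phi^*(s)=\max_{w\in\Gamma_s}\phi(t(s),z(s),w)$. Then $(\phi_n-\phi^*)^+\to0$ pointwise and boundedly. By uniform integrability,
$$(\phi_n-\phi^*)^+m_n\to0\quad\text{in }L^1.$$
Taking $\phi=-b$ gives $\bar B\ge b\bar\nu\ge b|z'|$, with $b$ evaluated at $u(s)$. Taking $\phi=P-M(a+b)$ and using (7) gives
$$\bar P\le t'\,\big(P-M(a+b)\big)^*\quad\text{a.e., for all }M\in\mathbb N .$$

Let $M\to\infty$. At a.e. $s$ with $t'(s)>0$, the set $\Gamma_s\cap\{a=b=0\}$ is nonempty, and $\bar P/t'$ is at most the maximum of $P$ on it. Such an $s$ is not in $G$, so by construction $u(s)$ lies in this set and attains the maximum. Therefore
$$(a+b)t'=0,\qquad\bar P\le Pt'\qquad\text{a.e. on }[0,1].$$

**Step 4: the energy identity.** We claim that
$$e'=Pt'+D_zE\cdot z'+D_uE\cdot u'\quad\text{a.e.}$$
On $G$ this is the classical chain rule. Off $G$ it is Proposition 7 with $y=(t,z)$, applied in countably many charts. (Extend $E$ past $t=0$ by $E(-t,\cdot)=2E(0,\cdot)-E(t,\cdot)$, and likewise past $T$.)

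The definitions of $a$ and $b$, the bounds above, and (8) now give
$$e'\ \ge\ Pt'-R(z,z')-b|z'|-a|u'|\ \ge\ \bar P-\bar R-\bar B-\bar A\ =\ e'.$$
Both inequalities hold term by term, so every one of these comparisons is an equality. This proves (P3), (P4) and assertion 3.

**Step 5: the remaining claims.** The second relation in (P2) is trivial off $G$. Locally on $G$, let $\bar\eta\ge|u'|$ be a weak limit point of $|u_n'|$. By (6) and Step 4,
$$\gamma b\bar\eta=(1-\gamma)a\bar\nu,\qquad a\bar\eta=a|u'|,\qquad b\bar\nu=b|z'|.$$
Where $ab>0$ the relation follows at once. Where $ab=0$, both sides of the first identity vanish, and so do the smaller quantities $\gamma b|u'|$ and $(1-\gamma)a|z'|$.

Finally, the viscous dissipation is the push-forward of $(b_n|z_n'|+a_n|u_n'|)\,ds$ under $t_n$. It converges to the push-forward of $(b|z'|+a|u'|)\,ds$ under $t$. This density vanishes outside $G\cup\{b>0\}$. That set is open, because $s\mapsto\min_{\Gamma_s}b$ is lower semicontinuous. By (P2), $t$ is constant on each of its countably many components. So the limit measure is purely atomic. ∎

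## 5. Proof of Theorem 2

We use two more standard facts [14].

* **(F1)** In a definable family of real functions of one variable, the domain of each member splits into a bounded number of points and intervals on which it is $C^1$ and monotone. In particular, $\int|\phi'|$ is bounded over any uniformly bounded definable family.
* **(F2)** A definable function of one variable is continuous off a finite set. On each side of any point $t_*$ it either vanishes or is asymptotic to $c|t-t_*|^\alpha$ with $c\neq0$.

The next lemma and Step 1 below use the talweg method of Kurdyka [16] and of Daniilidis and Drusvyatskiy [17]. The new part is the weighted count of level crossings in Steps 2–4.

**Lemma 8.** *Let $A\subset\mathbb R\times\mathbb R^N$ be bounded and definable. Let $F$ be definable, $C^1$ on an open set containing $A$, and bounded on $A$. Put $c=0$ if $F|_A=0$, and $c=1$ otherwise. Then there is an integrable definable function $g(t)$ such that, except at finitely many times,*
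$$|\partial_tF|\le g(t)\,(c+|\nabla_xF|)\quad\text{on }A.$$

*Proof.* Let $g(t)\in[0,\infty]$ be the best constant at time $t$. For $M>0$ and $g(t)>0$, choose $(t,x_M(t))\in A$, definably in $(t,M)$, with
$$|\partial_tF|>\tfrac12\min(g,M)\,(c+|\nabla_xF|).$$
Wherever $x_M$ is differentiable, $\partial_tF=\frac d{dt}F(t,x_M)-\nabla_xF\cdot x_M'$. The first term vanishes if $c=0$. Hence
$$\tfrac12\min(g,M)\le\big|\tfrac d{dt}F(t,x_M)\big|+|x_M'|.$$
By (F1), the integral of the right side is bounded independently of $M$. So $g$ is integrable, and the definable set $\{g=\infty\}$ is finite. ∎

### Proof of (a)

**Step 1: a new energy coordinate.** Let $Y=\{(t,f(t,x)):(t,x)\in D\}\subset\mathbb R^2$. For $(t,e)\in Y$, choose definably a minimizer $\xi(t,e)$ of $|\nabla_xf|$ on the compact set $\{x:(t,x)\in D,\ f(t,x)=e\}$.

Decompose $Y$ into finitely many $C^1$ cells such that, on each open cell, $\xi$ is $C^1$ and one fixed index $i$ maximizes $|\partial_e\xi_i|$. Apart from finitely many times, $Y$ consists of $C^1$ graphs $e=c(t)$ and open bands between such graphs.

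On a band, differentiating $f(t,\xi(t,e))=e$ gives
$$1\le\sqrt N\,|\partial_e\xi_i|\,|\nabla_xf(t,\xi)|.$$
So $\partial_e\xi_i$ has constant sign. Put $\Phi=\pm C_0\sqrt N\,\xi_i$, with the sign making $\Phi_e>0$. Both $\Phi$ and $1/\Phi_e$ are bounded. By the minimality of $\xi$, we have $\Phi_e|\nabla_xf|\ge C_0$ at every point of $D$ lying over the band.

Apply Lemma 8 to $F=\Phi(t,f(t,x))$ over each band, where $|\nabla_xF|\ge1$. Apply it also to $F=f-c(t)$ over each graph. Using (4), we obtain one integrable definable function $g$ such that, except at finitely many times, every point of $K$ with $S<\infty$ satisfies
$$|P-c'(t)|\le gS\qquad\text{if }(t,E)\text{ lies on the graph of }c, \tag{9}$$
$$\Phi_eS\ge1,\quad|\Phi_t+\Phi_eP|\le g\,\Phi_eS\qquad\text{if }(t,E)\text{ lies in a band}. \tag{10}$$

By (F2), up to finitely many points $[0,T]$ is a finite union of open intervals $I$, free of exceptional times, on which $g\le C\tau^{-\theta}$. Here $0<\theta<1$, and $\tau=|t-t_*|$ for one endpoint $t_*$ of $I$. It suffices to bound the length on one such interval. We enlarge $g$ to the step function
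$$g=C\,2^{(j+1)\theta}\quad\text{for }2^{-j-1}<\tau\le2^{-j}.$$
It is positive, integrable and nonincreasing in $\tau$. Nothing so far depends on $\psi$.

**Step 2: slow and fast times.** Let $q$ be a $\psi$-flow. Put $v=|q'|$ and $\kappa(t)=\psi'_+(2g(t))>0$. Call a time *slow* if $v\le2g$, and *fast* otherwise. By convexity of $\psi$,
$$S\le\kappa\ \text{ at slow times},\qquad S\ge\kappa\ \text{ at fast times}.$$

Slow times contribute at most $2\int_Ig$ to the length. At a.e. time with $e(t)=c(t)$ we have $e'=c'$, so (3) and (9) give $Sv\le gS$. Such a time is not fast. It remains to bound the length travelled at fast times within one band $\mathcal C$.

On the open set $\Omega=\{t\in I:(t,e(t))\in\mathcal C\}$, the function $y(t)=\Phi(t,e(t))$ is locally absolutely continuous. Let $\tilde{\mathcal C}$ be the image of $\mathcal C$ under the diffeomorphism $(t,e)\mapsto(t,\Phi(t,e))$. Define a bounded definable function $\lambda$ by $\lambda(t,\Phi(t,e))=1/\Phi_e(t,e)$ on $\tilde{\mathcal C}$, and $\lambda=0$ elsewhere. By (3) and (10), a.e. on $\Omega$,
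$$y'=\frac S{\lambda(t,y)}\,(w-v)\quad\text{with }|w|\le g,\qquad S\ge\lambda(t,y).$$

Introduce the weight $\omega(t,r)=\min\{1,\lambda(t,r)/\kappa(t)\}$. Then
$$\omega(t,y)\,y'=\frac S{\max(\lambda,\kappa)}\,(w-v).$$
At fast times the fraction is at least $1$, so $\omega\,(y')^-\ge v/2$. If $y'>0$ the time is slow and the fraction is at most $1$, so $\omega\,(y')^+\le g$. Thus
$$\int_{\Omega\cap\{\text{fast}\}}v\le2\int_\Omega\omega\,(y')^-,\qquad\int_\Omega\omega\,(y')^+\le\int_Ig. \tag{11}$$

**Step 3: level crossings.** For a.e. $r$, the derivative $y'$ exists and is nonzero at every time with $y(t)=r$. By the area formula,
$$\int_\Omega\omega\,(y')^\pm\,dt=\int\sum_{t:\ y(t)=r,\ \pm y'(t)>0}\omega(t,r)\;dr .$$

Fix such an $r$. The set $\{t\in I:(t,r)\in\tilde{\mathcal C}\}$ has at most $N_0$ components, with $N_0$ independent of $r$. On each component, define the continuous function $c_r$ by $\Phi(t,c_r(t))=r$. The times with $y=r$ are the zeros of $e-c_r$. Each is an isolated sign change, so upward and downward crossings alternate.

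Pair each downward crossing, except possibly the first, with the upward crossing just before it. The resulting time intervals are disjoint, and $0\le\omega\le1$. Hence
$$\int_\Omega\omega\,(y')^-\le\int_\Omega\omega\,(y')^++\int_{|r|\le\sup|\Phi|}\big(N_0+\operatorname{Var}_I\omega(\cdot,r)\big)\,dr. \tag{12}$$

**Step 4: the variation of the weight.** The function $\lambda(\cdot,r)$ is bounded, and it is monotone near $t_*$. We can therefore choose a definable $\tau_0(r)\in(0,1]$ such that, on $0<\tau<\tau_0(r)$, one of the following holds:

* $\lambda(\cdot,r)$ is nondecreasing in $\tau$;
* $\lambda(\cdot,r)$ is positive and nonincreasing in $\tau$, and varies by at most a factor $2$.

Now $1/\kappa$ is nondecreasing in $\tau$, and $x\mapsto\min(1,\exp x)$ is nondecreasing and 1-Lipschitz. In either case, the negative variation of $\omega(\cdot,r)$ as a function of $\tau\in(0,\tau_0(r))$ is at most $\log2$. Its total variation there is at most $1+2\log2$.

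By (F1) and the dyadic form of $g$, the rest of $I$ splits into at most $C(1+|\log\tau_0(r)|)$ intervals on which $\kappa$ is constant and $\lambda(\cdot,r)$ is monotone. Therefore
$$\operatorname{Var}_I\omega(\cdot,r)\le C\,(1+|\log\tau_0(r)|).$$
The right side does not depend on $\psi$ or $q$. By (F2) it is integrable on bounded intervals. With (11) and (12), this proves (a). ∎

### Proof of (b)

Given (a), the argument follows [1]. The constant-speed parametrizations $(t_n,\hat q_n):[0,1]\to K$ of the graphs are uniformly Lipschitz. A subsequence converges uniformly to a Lipschitz curve $(t,q)$. By Helly's theorem we may assume that the monotone maps $t_n^{-1}$ converge pointwise. Then $q_n=\hat q_n\circ t_n^{-1}$ converges pointwise to a function of variation at most $L$.

By (3), $\int S_n|q_n'|\,dt\le C$. The subgradient inequality gives $\nu S_n-\psi_n(\nu)\le S_n|q_n'|$. It also gives $S_n\ge\psi_n(\nu)/\nu$ wherever $|q_n'|\ge\nu$. So for every $\nu>0$,
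$$\int_0^T\Big(S_n-\frac{\psi_n(\nu)}\nu\Big)^+dt\le\frac C\nu,\qquad\int_0^T(\mu-S_n)^+|q_n'|\,dt\le\mu\nu T+L\Big(\mu-\frac{\psi_n(\nu)}\nu\Big)^+.$$
Let $n\to\infty$. Then let $\nu\to\infty$ in the first estimate and $\nu\to0$ in the second. We find that $\int(S_n-\mu)^+dt$ and $\int(\mu-S_n)^+|q_n'|\,dt$ tend to $0$.

Integrals of nonnegative lower semicontinuous functions against $t_n'$ or $|\hat q_n'|$ are lower semicontinuous under uniform convergence. Hence $\int(S-\mu)^+t'\,ds=0$ and
$$E(T,q(1))+\int_0^1\max(S,\mu)\,|q'|\,ds\le E(0,q_0)+\int_0^1Pt'\,ds .$$
The chain rule inequality now forces $\frac d{ds}E=Pt'-S|q'|$ and $\max(S,\mu)|q'|=S|q'|$ a.e. This proves (5). ∎

## 6. Proofs of Proposition 3 and Theorem 4

We use Lyapunov–Schmidt reduction, as Simon did for the Łojasiewicz inequality [18].

Let $E$ be $C^2$, and let $u_0$ be critical for $E(t_0,\cdot)$ with Fredholm Hessian. Let $\mathcal N$ be the kernel of the Hessian, which is then invertible on $\mathcal N^\perp$. For $t$ near $t_0$ and small $\xi\in\mathcal N$, the implicit function theorem gives a locally unique point $\bar u(t,\xi)\in u_0+\xi+\mathcal N^\perp$ with $\nabla E(t,\bar u)\in\mathcal N$. The reduced energy $\hat E(t,\xi)=E(t,\bar u(t,\xi))$ satisfies
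$$\partial_t\hat E=P(t,\bar u),\qquad\nabla_\xi\hat E=\nabla E(t,\bar u). \tag{13}$$
For $u\in u_0+\xi+\mathcal N^\perp$ near $u_0$, invertibility on $\mathcal N^\perp$ also gives
$$\|u-\bar u\|\le C\|\nabla E(t,u)\|. \tag{14}$$

**Proof of Proposition 3.** A finite union of tame sets is tame, since the models can be placed in disjoint regions of one $\mathbb R^N$. For (a), take $f=E$ in finitely many coordinate boxes.

For (b), the limits of sequences in $K$ along which $\nabla E\to0$ form a compact set of critical points. Cover it by finitely many small reduction neighbourhoods. On the rest of $K$ the slope is bounded below, and the model $f(t,x)=x$ satisfies (4).

In a reduction neighbourhood, $\hat E$ is analytic. Put $\sigma=\|\nabla E(t,u)\|$. By (14), $\|\nabla E\|\le C\sigma$ on the segment from $u$ to $\bar u$. With (13) this gives
$$|E-\hat E|\le C\sigma^2,\qquad|\nabla_\xi\hat E|+|P-\partial_t\hat E|\le C\sigma .$$
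So the model $f(t,\xi,\alpha,\beta)=\hat E(t,\xi)+\alpha^2-\beta^2$ satisfies (4), with $\alpha^2=(E-\hat E)^+$ and $\beta^2=(E-\hat E)^-$. ∎

**Proof of Theorem 4.** We may assume $k\ge2$. The map $\bar u(t,\cdot)$ is $C^{k-1}$, so $\hat E(t,\cdot)$ is $C^k$ by (13). By (14), every nearby critical point has the form $\bar u(t,\xi)$. Countably many reduction neighbourhoods cover the critical set. Hence the conclusion of Proposition 7 holds for $E$, with $y=t$.

Let $(t(s),\tilde e(s))$ be a Lipschitz parametrization of the graph of $e$ with its jumps filled in, with $t$ nondecreasing. Let $\Sigma$ be a countable set containing the exceptional times and the discontinuities of $e$. Then
$$\tilde e'=P(t,u(t))\,t'\quad\text{a.e. on }\{s:t(s)\notin\Sigma\}.$$
The map $t$ pushes $\tilde e'\,ds$ forward to $de$, and $t'\,ds$ to $dt$. So $de=P(t,u(t))\,dt$ off $\Sigma$. ∎

## 7. Proof of Theorem 5

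### Part (a)

We construct a function of Whitney's type [19] whose gradient lines shadow its critical Cantor set.

**The template.** Write $x=(x_1,x')$, and let $B$ be the cylinder $\{|x_1|\le1,\ |x'|\le1\}$. For small $\rho$, choose a smooth embedded unit-speed curve with these properties:

* it coincides with the $x_1$-axis outside $\frac12B$;
* it has a tubular neighbourhood of radius $2\rho$;
* inside $\frac12B$ it contains $N\ge c_k\rho^{-k}$ disjoint straight segments of length $2\rho$.

A curve snaking through a grid of mesh $10\rho$ will do. Fix $\rho<1/10$ so small that $N\rho^{k-1+\beta}>1$.

On the tube, let $\pi(x)$ be the arclength parameter of the nearest point of the curve, oriented by increasing $x_1$ outside $B$. Integral curves of $\nabla\pi$ keep a constant distance from the curve. The curvature is at most $1/(2\rho)$, so $\frac23\le|\nabla\pi|\le2$ on the tube of radius $\rho$.

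For $0<\eta\le\frac14$, choose a smooth function $h_\eta$ with $h_\eta'>0$ such that:

* $h_\eta\circ\pi=x_1$ on the part of the curve outside $B$;
* $h_\eta'=(1-\eta)/(N\rho)$ on the $N$ segments;
* the derivatives of orders $1,\dots,k$ are bounded by $C\eta^{-k}$.

This is possible because the segments use $2-2\eta$ of the total increment $2$. Cut off the prescribed values of $h_\eta'$ in layers of width $c\eta$, with $c$ small. Then add a suitable positive multiple of a fixed smooth nonnegative function that is positive exactly on the gaps.

Let $\chi$ be a cutoff supported in the $2\rho$-tube and equal to $1$ on the $\rho$-tube. Then $V_\eta=\chi\,(h_\eta\circ\pi-x_1)$ is smooth and supported in $B\cap\{|x'|<\frac34\}$.

The $\rho$-tubes around the segments are $N$ disjoint copies of $B$ scaled by $\rho$, which we call its *children*. On each child, in its own rescaled coordinates $y\in B$,
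$$x_1+V_\eta=\text{const}+\tfrac{1-\eta}N\,y_1.$$

**Iteration.** Put $\eta_j=(j+1)^{-2}$ and $A_j=N^{-j}\prod_{i=1}^j(1-\eta_i)$. Then $\frac12\le N^jA_j\le1$.

Start with $W_0=x_1$. Inductively, $W_j=\text{const}+A_jy_1$ on each of the $N^j$ cylinders of generation $j$. Obtain $W_{j+1}$ by adding $A_jV_{\eta_{j+1}}(y)$ on each of them. Then
$$\|W_{j+1}-W_j\|_{C^{k-1,\beta}}\le C(j+2)^{2k}\,(N\rho^{k-1+\beta})^{-j},$$
so $W_j$ converges to a function $E\in C^{k-1,\beta}$.

**Trajectories.** Consider a descending gradient line entering a cylinder through the face $y_1=1$. If $|y'|=\frac34$, it crosses in a straight line. If $|y'|=\frac34\rho^i$ with $i\ge1$, it follows the tube and enters each child at rescaled distance $\frac34\rho^{i-1}$ from the axis. By induction on $i$, it leaves through the face $y_1=-1$ in finite time, at the distance at which it entered.

So the line entering $B$ at $|x'|=\frac34\rho^n$ crosses each cylinder of generation at most $n$ exactly once. Let $T_n$ be its total crossing time. It spends time $2\rho^{2n}/A_n$ in each cylinder of generation $n$, so $T_n\ge2(N\rho)^{2n}\to\infty$.

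By the bounds on $|\nabla\pi|$, the time spent in a cylinder of generation $j<n$ outside its children lies in $[\tau_j,9\tau_j]$, where $\tau_j$ depends only on $j$. So, for fixed $j$, the crossing times of the cylinders of generation $j$ agree up to a factor $9$. The time spent outside them is bounded in $n$. For large $n$, each of these crossings therefore takes at least $N^{-j}T_n/10$.

**The defect measure.** Put $\delta_n=1/T_n$ and rescale the trajectory to a solution $u_n$ on $[0,1]$. Let $\nu_n$ be the restriction of $\delta_n|\dot u_n|^2dt=-dE(u_n)$ to the times spent in cylinders of generation $n$. Its total mass is $2N^nA_n\ge1$.

Each crossing of generation $j$ carries mass at most $2N^{-j}$. For large $n$, an interval shorter than $N^{-j}/10$ meets at most two such crossings, so its $\nu_n$-mass is at most $4N^{-j}$. Hence every weak limit of $\nu_n$ is non-atomic and has mass at least $1$. Every weak limit of the full dissipation dominates such a measure. ∎

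### Part (b)

Let $r_n=1+1/n$, and let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$. In polar coordinates put
$$E(t,r,\vartheta)=-\sum_{n\ge1}2^{-n}r_n^2\,\chi\big(10n^2(r-r_n)\big)\sin(\vartheta-nt).$$
The terms have disjoint supports, and the series converges with all derivatives.

On the circle $r=r_n$ we have $\partial_rE=0$, and the flow reads $\delta\dot\vartheta=2^{-n}\cos(\vartheta-nt)$. So $u_n(t)=r_n(\cos nt,\sin nt)$ is a solution for $\delta_n=2^{-n}/n$. Its length is at least $n$. Since $u_n\rightharpoonup0$ while $|u_n|\to1$, no subsequence converges almost everywhere. ∎
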